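# Radiative Generation of Lepton Mixing from Vanishing Mixing at the GUT Scale: Exact Solutions and a Sharp Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which neutrino mass matrices can be reached by Renormalization Group evolution in see-saw models with vanishing $\theta_{12}$ and $\theta_{13}$ at the GUT scale. CP phases are arbitrary, and we do not expand in the change of the mixing angles. In the Standard Model with small neutrino Yukawa couplings, the see-saw thresholds can turn any prescribed mixing pattern into any generic low-energy mass matrix. This includes single maximal mixing and no mixing at all. A closed solution produces the measured $\theta_{12}$ and $\theta_{13}$ from zero even if the lightest neutrino is massless, with a cancellation of about one part in ten. In the Minimal Supersymmetric Standard Model (MSSM) we derive a sharp bound on the ratio of the effective masses of beta decay and neutrinoless double beta decay. It holds for any number of singlets and any $\tan\beta$. For perturbative couplings it implies $\sum m_i>0.076$ eV and $m_{\beta\beta}>0.012$ eV.

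## 1 Introduction

A flavor model formulated at the GUT scale meets experiment only after its parameters have been evolved with the Renormalization Group Equations (RGE's). All three lepton mixing angles are now measured, with $\theta_{12}\approx33^\circ$ and $\theta_{13}\approx8.6^\circ$, and the normal mass ordering is preferred [1]. Cosmology gives $\sum m_i<0.064$ eV in the $\Lambda$CDM model [2]. Large RG effects are usually associated with nearly degenerate masses, so it is natural to ask whether a radiative origin of the mixing is still possible.

The running above and between the see-saw scales has been used to modify bimaximal and other symmetric patterns and to produce a non-zero $\theta_{13}$ [3–5]. The slopes of all mixing parameters for arbitrary phases were derived in [6]. In the Standard Model (SM), the thresholds change the mixing even for small Yukawa couplings [6]. This effect was calculated to first order in [7], with examples for $m_1=0.03$–$0.05$ eV. The related finite loop corrections can be large for complex couplings [8], and they can relax mass bounds that follow from vanishing minors [9].

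Two studies are closest to ours. Antusch and Ratz [10] obtained the large solar angle from $\theta_{12}=\theta_{13}=0$ and $\theta_{23}=45^\circ$ at the GUT scale. They used real parameters, calculated the initial slopes, and gave numerical examples with a lightest mass of $0.03$–$0.05$ eV, before $\theta_{13}$ was measured. Hagedorn, Kersten and Lindner [11] gave a numerical example that starts from a diagonal mass matrix, with a lightest mass of $0.2$ eV and $\theta_{13}\approx0.5^\circ$. From a linear approximation with a single threshold, they concluded that such scenarios fail for a normal hierarchy and for generic Majorana phases. They named the SM thresholds as a possible loophole.

In this paper, we treat the low-energy mass matrix as given and solve for the high-energy theory. In the SM the loophole removes both restrictions: every mixing pattern at the GUT scale is compatible with every generic low-energy mass matrix. We construct the Yukawa couplings and bound the cancellations they require. In the MSSM there is a true obstruction. We express it as an inequality between observables that holds across all thresholds and can be saturated.

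## 2 Solving the RGE's

We use one-loop RGE's and integrate out each singlet at its mass, with tree-level matching [12]. The RGE's are collected in [6]. The corrections found in [13] concern SM terms of higher order in the neutrino Yukawa couplings than we need, and they are absent in the MSSM. We write

$$s=\frac{1}{16\pi^2}\ln\frac{M_{\rm GUT}}{\mu},\qquad H_e=Y_e^\dagger Y_e,\qquad H_\nu=Y_\nu^\dagger Y_\nu ,$$

where $Y_\nu$ contains only the singlets present at the scale $\mu$. A prime denotes $d/ds$, so $s$ grows towards low energies.

### 2.1 Initial Conditions at the GUT Scale

In the basis where $Y_e$ is diagonal, we require

$$m_{\rm GUT}=v^2\,Y_\nu^TM^{-1}Y_\nu=V^*\,{\rm diag}(d_1,d_2,d_3)\,V^\dagger . \tag{1}$$

Here $V$ is a prescribed unitary matrix, and $v=174$ GeV (times $\sin\beta$ in the MSSM). The complex numbers $d_i$ contain the masses and Majorana phases. They are free, and we impose no ordering on $|d_i|$.

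The scenario of [10] has $V=V(\theta_{12},\theta_{13},\theta_{23})=V(0,0,\pi/4)$, while $V=\mathbb 1$ means no mixing. If $\mathbf e=(1,0,0)^T$ denotes the electron direction, both choices satisfy

$$m_{\rm GUT}\,\mathbf e\;\propto\;\mathbf e . \tag{2}$$

We refer to (2) as $\theta_{12}=\theta_{13}=0$.

For a mass matrix $m$ with masses $m_i$ and mixing matrix $U$, we set $p_i=|U_{ei}|^2$. The effective masses of beta decay and neutrinoless double beta decay are

$$m_\beta=\|m\,\mathbf e\|=\Big(\sum_ip_im_i^2\Big)^{1/2},\qquad m_{\beta\beta}=|m_{ee}|\le\sum_ip_im_i . \tag{3}$$

Condition (2) is equivalent to $m_\beta=m_{\beta\beta}$ at the GUT scale.

### 2.2 Analytic Calculations in the SM

#### 2.2.1 Evolution across the See-Saw Scales

Let $M={\rm diag}(M_1,M_2,M_3)$ with $0<M_1\le M_2\le M_3$. We parametrize the $i$-th row of $Y_\nu$ at the GUT scale as $\sqrt{M_i}\,k_i^T/v$ with $k_i\in\mathbb C^3$. Then

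$${\rm Tr}\,H_\nu\approx3\cdot10^{-6}\sum_i\frac{M_i}{10^8\,{\rm GeV}}\,\frac{\|k_i\|^2}{\rm eV}. \tag{4}$$

We consider singlets light enough for (4) to be negligible, and work to lowest order in $Y_\nu$. At this order $M$ does not run and $Y_e$ stays diagonal. The contribution $X_i$ of the $i$-th singlet to the light mass matrix starts at $X_i=k_ik_i^T$ and obeys [6, 7]

$$X_i'=\tfrac32\,(H_e^TX_i+X_iH_e)-\alpha_iX_i ,\qquad
\alpha_i=\begin{cases}2T-\frac9{10}g_1^2-\frac92g_2^2 & \mu>M_i,\\[2pt] 2T-3g_2^2+4\lambda & \mu<M_i .\end{cases}$$

Here $T={\rm Tr}(H_e+3Y_u^\dagger Y_u+3Y_d^\dagger Y_d)$, the Higgs potential contains $\lambda(\phi^\dagger\phi)^2$, and $g_1$ is GUT normalized.

The solution at the electroweak scale is $X_i=c_i\,Dk_ik_i^TD$, with $c_i=\exp(-\int\alpha_i\,ds)$ and $D=\exp(\frac32\int H_e\,ds)$. The diagonal matrix $D$ is known and differs from $\mathbb 1$ by less than $10^{-4}$. We absorb it by defining $\hat m=D^{-1}m_{\rm EW}D^{-1}$. Thus

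$$m_{\rm GUT}=\sum_ik_ik_i^T,\qquad \hat m=\sum_ic_i\,k_ik_i^T, \tag{5}$$

$$\ln\frac{c_i}{c_j}=\frac1{16\pi^2}\int_{M_i}^{M_j}\Big(4\lambda+\frac9{10}g_1^2+\frac32g_2^2\Big)\frac{d\mu}\mu . \tag{6}$$

For the measured couplings [14], the gauge terms in (6) exceed $0.6$ and $4\lambda>-0.1$ up to the GUT scale. Different singlet masses therefore give different $c_i$, with $c_1\ge c_2\ge c_3>0$. We define

$$\varepsilon=1-c_3/c_1 .$$

At this order in $Y_\nu$, finite matching corrections [8] and higher gauge and Higgs loops also multiply each $k_ik_i^T$ by a function of $M_i$. They shift the numbers $c_i$ and leave the form of (5) unchanged.

#### 2.2.2 Arbitrary Mixing at the GUT Scale

We now fix $V$, $\hat m$ and three different singlet masses, and solve (1) and (5) for the $k_i$. Let $A=V^T\hat mV$ and $A_{[ij]}=A_{ii}A_{jj}-A_{ij}^2$. We assume that no principal minor of $A$ vanishes:

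$$A_{ii}\ne0,\qquad A_{[ij]}\ne0\quad(i<j),\qquad\det A\neq0 . \tag{7}$$

The first step is to find $\xi_1,\xi_2,\xi_3$ such that ${\rm diag}(\xi)\,A$ has the eigenvalues $c_1,c_2,c_3$. This is the multiplicative inverse eigenvalue problem, which Friedland solved under condition (7) for matrices of any size [15]. For three generations the proof is short. Comparing characteristic polynomials gives

$$\begin{aligned}
\sum_iA_{ii}\,\xi_i&=(c_1+c_2+c_3)\,\xi_0,\\
\sum_{i<j}A_{[ij]}\,\xi_i\xi_j&=(c_1c_2+c_1c_3+c_2c_3)\,\xi_0^2,\\
\det A\;\xi_1\xi_2\xi_3&=c_1c_2c_3\,\xi_0^3,
\end{aligned}\tag{8}$$

with $\xi_0=1$.

Three homogeneous polynomial equations in four complex variables always have a non-zero solution. Suppose such a solution had $\xi_0=0$. By (7), the third equation would force one of $\xi_1,\xi_2,\xi_3$ to vanish, the second equation another one, and the first equation the last one. This is a contradiction, so we can normalize $\xi_0=1$. A projective variety that misses a hyperplane is finite, so by Bézout's theorem there are between one and six solutions. All $\xi_i$ are non-zero by the third equation.

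The second step is to construct the couplings. Put $d={\rm diag}(1/\xi_1,1/\xi_2,1/\xi_3)$. Since the $c_i$ are distinct, there is a basis of vectors $z_i$ with $Az_i=c_i\,d\,z_i$. The symmetry of $A$ and $d$ implies

$$(c_i-c_j)\,z_j^Td\,z_i=0 .$$

Hence, for $Z=(z_1,z_2,z_3)$, the matrix $Z^TdZ$ is diagonal. It is also invertible, so we can rescale the $z_i$ to obtain $Z^TdZ=\mathbb 1$ and $Z^TAZ={\rm diag}(c_1,c_2,c_3)$. We choose

$$Y_\nu=\frac1v\,\sqrt M\;Z^{-1}V^\dagger . \tag{9}$$

The $k_i$ are then the columns of $V^*(Z^{-1})^T$. It follows that

$$\sum_ik_ik_i^T=V^*d\,V^\dagger,\qquad \sum_ic_i\,k_ik_i^T=V^*AV^\dagger=\hat m ,$$

which are (1) and (5).

Condition (7) is generic. Fix non-zero masses, the three angles and the Dirac phase $\delta$. Then $\det A\ne0$, and the other minors are $A_{ii}$ and $\det A\cdot(A^{-1})_{ii}$. Each $A_{ii}$ is a linear combination of the Majorana phase factors $e^{i\varphi_j}$ whose coefficients are not all zero. The same holds for $(A^{-1})_{ii}$ with $e^{-i\varphi_j}$. So (7) fails only on a set of phases of measure zero.

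> **Result 1.** *In the SM, to lowest order in $Y_\nu$, take any mixing pattern $V$ and any three different singlet masses. Every low-energy mass matrix satisfying (7) is generated from (1) by the couplings (9). In particular, all non-zero masses, all mixing angles, all values of $\delta$ and almost all Majorana phases can be reached from $V(0,0,\pi/4)$, and also from no mixing.*

These solutions are stable against the neglected terms. Equations (1) and (5) impose nine holomorphic conditions on the nine components of the $k_i$: six from $\hat m$, and three from the off-diagonal entries of $V^Tm_{\rm GUT}V$. Every solution gives a solution of (8), which fixes the $k_i$ up to signs, so the solutions are isolated. An isolated zero of a holomorphic map $\mathbb C^9\to\mathbb C^9$ has positive local degree and survives every sufficiently small continuous perturbation. The terms of relative order (4) therefore only displace the solution, provided that they are small enough.

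#### 2.2.3 A Closed Solution for Vanishing $\theta_{12}$ and $\theta_{13}$

For the initial condition (2), two thresholds suffice, and a massless neutrino can be included. Let $M_1<M_2=M_3$ and assume only $\hat m_{ee}\neq0$. With $k=\sqrt{c_1}\,k_1$, equation (5) becomes

$$c_2\,m_{\rm GUT}=\hat m-\varepsilon\,kk^T,\qquad c_2\,(k_2k_2^T+k_3k_3^T)=\hat m-kk^T . \tag{10}$$

For a complex number $x\ne\hat m_{ee}$, we take

$$k=\frac{\hat m\,\mathbf e-x\,\mathbf e}{\sqrt{\varepsilon\,(\hat m_{ee}-x)}} . \tag{11}$$

Then $\varepsilon\,kk^T\mathbf e=\hat m\,\mathbf e-x\,\mathbf e$. Hence $c_2\,m_{\rm GUT}\,\mathbf e=x\,\mathbf e$, which is (2).

By Takagi factorization [16], the second equation in (10) can be solved for $k_2$ and $k_3$ whenever $\hat m-kk^T$ is singular. There are two cases.

*One massless neutrino.* If $\hat mz=0$ for some $z\neq0$, we choose $x=0$. Then $k^Tz=0$, so $\hat m-kk^T$ annihilates $z$.

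*Three massive neutrinos.* The matrix $\hat m-kk^T$ annihilates $\hat m^{-1}k$ if $k^T\hat m^{-1}k=1$. Inserting (11), this condition reads

$$(\hat m^{-1})_{ee}\,x^2-(2-\varepsilon)\,x+(1-\varepsilon)\,\hat m_{ee}=0 . \tag{12}$$

There is always a root $x\ne\hat m_{ee}$. For $(\hat m^{-1})_{ee}=0$ it is $x=\hat m_{ee}(1-\varepsilon)/(2-\varepsilon)$. Otherwise, a double root at $\hat m_{ee}$ would require $\hat m_{ee}(\hat m^{-1})_{ee}$ to equal both $1-\varepsilon/2$ and $1-\varepsilon$, which is impossible.

> **Result 2.** *In the SM, to lowest order in $Y_\nu$, every low-energy mass matrix with $m_{\beta\beta}\ne0$ is generated from $\theta_{12}=\theta_{13}=0$ by (10) and (11). Here $x=0$ if a neutrino is massless, and $x$ solves (12) otherwise.*

### 2.3 Analytic Calculations in the MSSM

In the MSSM the dimension 5 operator and the see-saw term obey the same RGE, so the mechanism of section 2.2 is absent. We now allow any number of singlets and keep the full dependence on $Y_\nu$. The total light mass matrix $m$ is continuous at the thresholds, and in every effective theory [6, 12]

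$$\begin{aligned}
m'&=-P^Tm-mP-2\alpha_\nu m, & P&=H_e+H_\nu,\\
Y_e'&=-Y_e\,(3H_e+H_\nu+\alpha_e), & \alpha_\nu&={\rm Tr}\,H_\nu-G,\\
Y_\nu'&=-Y_\nu\,(3H_\nu+H_e+\alpha_\nu), & G&=\tfrac35g_1^2+3g_2^2-3\,{\rm Tr}\,Y_u^\dagger Y_u .
\end{aligned}\tag{13}$$

The real scalar $\alpha_e$ will drop out. As in [10], we compare with the data at the SUSY-breaking scale and omit finite corrections from sparticle loops.

#### 2.3.1 Evolution of the Ratio $m_\beta/m_{\beta\beta}$

The RGE's of the mixing angles have mass differences in their denominators, which makes them hard to bound. We use instead the quantity $\eta\ge0$ defined at each scale by

$$\cosh\eta=m_\beta/m_{\beta\beta}.$$

Condition (2) means $\eta_{\rm GUT}=0$.

The electron direction itself rotates during the evolution. We neglect the electron Yukawa coupling, so that this direction is the kernel of $Y_e$. Let $u$ solve

$$u'=H_\nu u,\qquad u(0)=\mathbf e . \tag{14}$$

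Then (13) gives $(Y_eu)'=-(3Y_eY_e^\dagger+\alpha_e)\,Y_eu$. Hence $Y_eu=0$ at all scales, and $u'=Pu$. Keeping $y_e$ would multiply the entries $(H_\nu)_{fe}$, $f=\mu,\tau$, in (14) by $(y_f^2+y_e^2)/(y_f^2-y_e^2)$. This factor differs from 1 by less than $10^{-4}$.

For $w=(m\,u)^*$, equations (13) and (14) yield

$$w'=-(P+2\alpha_\nu)\,w,\qquad (w^\dagger u)'=-2\alpha_\nu\,w^\dagger u . \tag{15}$$

If $m_{\rm GUT}\,\mathbf e=0$, then $w$ and $m_\beta$ vanish at all scales, which is excluded by the data. In all other cases of (2), $w^\dagger u$ is never zero.

By (3), $\cosh\eta=\|u\|\,\|w\|/|w^\dagger u|$. With the notation $\langle H\rangle_u=u^\dagger Hu/u^\dagger u$, we obtain

$$(\ln\cosh\eta)'=\langle H_\nu\rangle_u-\langle H_\nu\rangle_w-\langle H_e\rangle_w . \tag{16}$$

The charged lepton term is never positive. To estimate the other two, define $\psi\in[0,\pi/2)$ by $\cos\psi=1/\cosh\eta$, so that $\sin\psi=\tanh\eta$. This is the angle between $u$ and $w$. The difference of the projectors onto $u$ and $w$ has the eigenvalues $\pm\sin\psi$ and $0$. Taking its trace with $H_\nu$ gives

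$$\langle H_\nu\rangle_u-\langle H_\nu\rangle_w\le\Delta\,\tanh\eta ,$$

where $\Delta$ is the difference between the largest and the smallest eigenvalue of $H_\nu$. This step is an infinitesimal form of the Kantorovich inequality [16].

The left side of (16) equals $\eta'\tanh\eta$. Therefore $\eta'\le\Delta$ wherever $\eta>0$. Since $\eta$ is continuous, we can integrate from the last point at which it vanishes, or from the GUT scale if there is none. This gives

$$\eta\le\eta_{\rm GUT}+\sigma,\qquad\sigma=\int\Delta\,ds . \tag{17}$$

#### 2.3.2 Saturation of the Bound

The bound (17) cannot be improved. Consider the limit in which $H_e$ and the couplings of all but one singlet are negligible in $P$. Then $H_\nu=h\,nn^\dagger$, and by (13) the unit vector $n$ does not run.

Take any low-energy mass matrix with $0<\eta<\infty$. At low energy we have $u=\mathbf e$ and, up to a complex factor, $w=\cos\psi\,\mathbf e+\sin\psi\,\mathbf f$, with a unit vector $\mathbf f\perp\mathbf e$. Put $\chi=\pi/4-\psi/2$, so that $\tan\chi=e^{-\eta}$, and choose

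$$n=\cos\chi\;\mathbf e-\sin\chi\;\mathbf f,\qquad n_\perp=\sin\chi\;\mathbf e+\cos\chi\;\mathbf f . \tag{18}$$

Then $u=\cos\chi\,n+\sin\chi\,n_\perp$ and $w=\sin\chi\,n+\cos\chi\,n_\perp$. Integrating (14) and (15) upwards gives

$$u_{\rm GUT}\propto e^{-\sigma}\cos\chi\;n+\sin\chi\;n_\perp,\qquad w_{\rm GUT}\propto e^{\sigma}\sin\chi\;n+\cos\chi\;n_\perp .$$

For $\sigma=\eta$, both vectors are proportional to $n+n_\perp$. Hence $\eta_{\rm GUT}=0$, and (17) is an equality.

Such an $H_\nu$ can be realized independently of $m$. Three weakly coupled singlets supply $m$, and two further singlets have the superpotential

$$W=y\,N_4\,(n^\dagger L)H_u+M_DN_4N_5 .$$

This pair conserves lepton number and does not contribute to $m$. Its parameters $y$ and $M_D$ set the value of $\sigma$.

#### 2.3.3 The Limit from Perturbativity

Let $h\ge\Delta$ be the largest eigenvalue of $H_\nu$, with $h=y_0^2$ at the GUT scale. From (13),

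$$H_\nu'=-6H_\nu^2-H_eH_\nu-H_\nu H_e-2\alpha_\nu H_\nu .$$

We take the expectation value in an eigenvector belonging to $h$, and use $H_e\ge0$ and ${\rm Tr}\,H_\nu\ge h$. If $G\le G_0$ with a constant $G_0>0$, then almost everywhere

$$h'\le-8h^2+2G_0\,h .$$

At a threshold a positive semi-definite term is removed from $H_\nu$, so $h$ cannot increase there.

Now let $\Phi=\exp(8\int_0^sh\,ds)$. Between thresholds, $\Phi''=8(h'+8h^2)\,\Phi\le2G_0\Phi'$. At thresholds, $\Phi'$ can only jump downwards. Hence $\Phi'\le8y_0^2\,e^{2G_0s}$. Integrating down to the lightest singlet mass $M_1$ and using $8\sigma\le\ln\Phi$, we find

$$\sigma\le\sigma_{\max}=\frac18\ln\left\{1+\frac{4y_0^2}{G_0}\left[\Big(\frac{M_{\rm GUT}}{M_1}\Big)^{G_0/8\pi^2}-1\right]\right\}. \tag{19}$$

In the MSSM, $g_1^2$ and $g_2^2$ stay below their unified value of about $0.52$, so we can use $G_0=1.9$.

> **Result 3.** *In the MSSM with $\theta_{12}=\theta_{13}=0$ at the GUT scale, the one-loop evolution gives*
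> $$m_{\beta\beta}\;\ge\;\frac{m_\beta}{\cosh\sigma}\;\ge\;\frac{m_\beta}{\cosh\sigma_{\max}} \tag{20}$$
> *for any number of singlets, any Yukawa texture, any phases and any $\tan\beta$. The first inequality is sharp: for every low-energy mass matrix with $0<m_{\beta\beta}<m_\beta$, it is saturated by the direction (18) in the limit of section 2.3.2.*

## 3 Examples with Vanishing $\theta_{12}$ and $\theta_{13}$ at the GUT Scale

We use the data of table 1. The best-fit values give

$$(p_1,p_2,p_3)=(0.6813,\;0.2966,\;0.02212),\qquad m_\beta^2=m_1^2+(8.80\ {\rm meV})^2 .$$

The entries of tables 2 and 3 are evaluations of the closed formulae of section 2. No numerical integration of the RGE's is involved.

| | Best fit | $2\sigma$ range |
|---|---|---|
| $\sin^2\theta_{12}$ | 0.3033 | 0.2922 – 0.3149 |
| $\sin^2\theta_{13}$ | 0.02212 | 0.02101 – 0.02320 |
| $\theta_{23}$ [°] | 47.64 | 42.35 – 49.35 |
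| $\delta$ [°] | 194 | 155 – 278 |
| $\Delta m^2_{21}$ [$10^{-5}$ eV²] | 7.42 | 7.29 – 7.56 |
| $\Delta m^2_{31}$ [$10^{-3}$ eV²] | 2.506 | 2.476 – 2.537 |

**Table 1:** Oscillation parameters for the normal ordering [1].

### 3.1 Examples with Hierarchical Masses in the SM

Result 1 covers the best-fit point itself. For explicit examples we take $\theta_{23}=45^\circ$ and $\delta=270^\circ$, each within its $2\sigma$ range, and the best-fit values of the other four parameters. These values can be obtained from a $\mu$–$\tau$ reflection symmetric matrix [17],

$$\hat m=\Omega^*S\,\Omega^\dagger,\qquad \Omega=\frac1{\sqrt2}\begin{pmatrix}\sqrt2&0&0\\0&1&i\\0&1&-i\end{pmatrix}.$$

Here $S$ is real and symmetric with eigenvalues $\pm m_i$, and its eigenvectors have the first components $\sqrt{p_i}$.

For real $x$, equations (10) and (11) preserve this form. Thus $c_2\,\Omega^Tm_{\rm GUT}\,\Omega$ consists of the entry $x$ and a real symmetric $2\times2$ block. The matrix $\Omega$ maps each real eigenvector of this block to a vector whose $\mu$ and $\tau$ components have equal moduli. Up to phases, the mixing at the GUT scale is therefore $V(0,0,\pi/4)$, the pattern of [10].

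The masses at the GUT scale follow from the trace and the determinant of $c_2\,\Omega^Tm_{\rm GUT}\,\Omega$. With $b^2=m_\beta^2-m_{\beta\beta}^2$, these are

$${\rm Tr}\,S-t\quad\text{and}\quad(1-\varepsilon)\det S,\qquad t=\hat m_{ee}-x+\frac{b^2}{\hat m_{ee}-x}.$$

Moreover, $\|k\|^2=|t|/\varepsilon$.

We choose $\varepsilon=0.07$. This corresponds roughly to $M_1=1$ TeV and $M_2=M_3=10^8$ GeV, between which the bracket in (6) falls from about $1.2$ to $0.8$. For both examples in table 2, the expansion parameter (4) is below $10^{-5}$.

| | Eigenvalues of $S$ | $\sum m_i$ | $m_{\beta\beta}$ | $x$ | $\Vert k\Vert^2$ | $c_2\lvert d_i\rvert$ |
|---|---|---|---|---|---|---|
| A | 0, 8.61, 50.06 | 58.7 | 3.66 | 0 | 302 | 0, 0, 37.5 |
| B | −1, 8.67, 50.07 | 59.7 | 3.00 | 1.06 | 541 | 1.06, 12.2, 31.0 |

**Table 2:** SM solutions with single maximal mixing at the GUT scale. All entries are in meV.

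In example B the spectrum at the GUT scale is non-degenerate, and $\nu_e$ is the lightest state. So $\theta_{12}=\theta_{13}=0$ and $\theta_{23}=45^\circ$ hold there in the standard labeling. The evolution produces $\theta_{12}=33.4^\circ$, $\theta_{13}=8.55^\circ$ and maximal CP violation.

In example A the mass matrix at the GUT scale has rank one, so the solar mass splitting is generated as well. A radiative solar mass was obtained by other means in [18], with a second Higgs doublet. Both examples satisfy the $\Lambda$CDM limit of [2].

### 3.2 Parameter Space Regions Compatible with the Data

#### 3.2.1 Size of the Cancellations in the SM

In table 2, the contribution of a single singlet is larger than $m_3$. This cannot be avoided for small Yukawa couplings.

Let $\Pi$ project onto the $\mu$ and $\tau$ components, and let $\bar c=(c_1+c_3)/2$. Condition (2) gives $\Pi\,m_{\rm GUT}\,\mathbf e=0$, so (5) implies

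$$\Pi\,\hat m\,\mathbf e=\sum_i(c_i-\bar c)\,(k_i)_e\,\Pi k_i .$$

The left side has norm $b$. On the right side, $|c_i-\bar c|\le\varepsilon c_1/2$ and $|(k_i)_e|\,\|\Pi k_i\|\le\|k_i\|^2/2$. With $c_i\ge(1-\varepsilon)\,c_1$, we obtain

$$\sum_ic_i\|k_i\|^2\;\ge\;\frac{4(1-\varepsilon)}{\varepsilon}\,\sqrt{m_\beta^2-m_{\beta\beta}^2}\,. \tag{21}$$

For $m_1=0$, equation (3) gives $b\ge8.0$ meV. With $\varepsilon=0.07$, the right side of (21) is then at least $0.42$ eV. In example A the left side is $\|k\|^2$ plus the sum of the singular values of $\hat m-kk^T$, which gives $0.59$ eV. This is ten times $\sum m_i$, and about 1.4 times the lower bound.

For real $k_i$, the left side of (21) equals ${\rm Tr}\,\hat m=\sum m_i$, which is far too small. Hierarchical solutions of this kind are therefore absent if one restricts to real parameters and positive masses.

#### 3.2.2 Allowed Regions in the MSSM

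From (3),

$$\sinh^2\eta\;\ge\;\frac{\sum_{i<j}p_ip_j\,(m_i-m_j)^2}{\big(\sum_ip_im_i\big)^2}, \tag{22}$$

with equality when the three terms of $m_{ee}$ have the same phase. At fixed mass squared differences, the numerator decreases and the denominator increases with the lightest mass. The condition $\eta\le\sigma_{\max}$ is thus a lower bound on this mass. Equation (20) then gives a lower bound on $m_{\beta\beta}$. Table 3 lists the results, with $\sigma_{\max}$ rounded up and the mass bounds rounded down.

| $y_0$ at most | $M_1$ at least | $\sigma_{\max}$ | $m_1$ | $\sum m_i$ | $m_{\beta\beta}$ |
|---|---|---|---|---|---|
| $1$ | $10^{12}$ GeV | 0.057 | > 51 | > 174 | > 51 |
| $1$ | $10^{3}$ GeV | 0.15 | > 27 | > 112 | > 28 |
| $\sqrt{4\pi}$ | $10^{12}$ GeV | 0.27 | > 17 | > 88 | > 18 |
| $\sqrt{4\pi}$ | $10^{3}$ GeV | 0.43 | > 11 | > 76 | > 12 |

**Table 3:** Necessary conditions in the MSSM for the normal ordering, best-fit oscillation parameters and $M_{\rm GUT}=2\cdot10^{16}$ GeV. Light masses are in meV.

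To check the last row, take $m_1=11$ meV. Then $m_\beta=14.09$ meV and $\sum p_im_i=12.77$ meV. Their ratio is $1.103$, which exceeds $\cosh0.43=1.094$. A massless lightest neutrino would need $\eta\ge1.5$, whereas (19) gives only $0.74$ even for $y_0=4\pi$ and $M_1=1$ TeV.

For the inverted ordering, $m_\beta$ is at least about $49$ meV. The assumptions of the last row then imply $m_{\beta\beta}>44$ meV.

Every row of table 3 conflicts with the $\Lambda$CDM limit $\sum m_i<0.064$ eV (95% C.L.). With evolving dark energy this limit relaxes to about $0.16$ eV [2], and the last three rows remain open. We do not claim that the tabulated values are attained, because the top Yukawa coupling was dropped in (19). Including it, or also fixing $\theta_{23}$ at the GUT scale, can only strengthen the bounds.

## 4 Summary and Conclusions

We have studied whether the measured lepton mixing can arise radiatively from $\theta_{12}=\theta_{13}=0$ at the GUT scale, for finite running and arbitrary CP phases.

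In the SM it can, for any neutrino mass scale. For small neutrino Yukawa couplings, three different see-saw scales connect every mixing pattern, including no mixing, to every generic low-energy mass matrix. Two scales suffice for a closed solution that reproduces $\theta_{12}$ and $\theta_{13}$ from single maximal mixing with $\sum m_i=0.059$ eV. This extends the scenario of [10] to hierarchical masses and to the measured reactor angle, and it settles the question about the SM thresholds left open in [11]. The price is a cancellation between the singlet contributions, bounded from below by (21). We have not constructed a flavor symmetry that explains it.

In the MSSM the same initial condition implies the sharp inequality $m_{\beta\beta}\ge m_\beta/\cosh\sigma$, for all textures, phases and singlet spectra. For $y_0^2\le4\pi$ and singlets above 1 TeV, it requires $\sum m_i>0.076$ eV and $m_{\beta\beta}>0.012$ eV. A confirmation of the present $\Lambda$CDM limit would therefore exclude a purely RG origin of these two angles in the MSSM see-saw, while leaving the SM solutions viable.
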